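\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RM}{R_{\rm MRRW}}
\newcommand{\RG}{R_{\rm GV}}

\begin{document}
\title{Universal Bounds beyond Linear Programming for Codes of Given Minimum and Maximum Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the growth of the Hilbert function of a code to bound the cardinality of $q$-ary codes with given minimum and maximum distances, and the energy of codes with given cardinality and maximum distance. The bounds are explicit and involve no Krein-type condition. Their asymptotic form is a McEliece--Rodemich--Rumsey--Welch (MRRW) bound that depends only on the ratio of the two distances. In particular, a binary code with all relative distances in $[\delta,\Delta]$ has rate at most $\RM(\delta/(\delta+\Delta))+o(1)$. For $\Delta=1/2$ and $\delta\to1/2$ this is asymptotically one quarter of the optimal linear programming exponent for minimum distance $\delta$. We prove that it is also at most one half of any exponent that Delsarte's program can give with both distance constraints imposed. The same argument extends the Kabatiansky--Levenshtein bound, for inner products bounded on both sides, to arbitrary real matrices of given rank.
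\end{abstract}

\section{Introduction}
\label{intro}

Let $F_q=\{0,1,\ldots,q-1\}$, and let $d(x,y)$ be the Hamming distance on $F_q^n$. We record distances through the inner products
\[ \langle x,y\rangle:=1-\frac{2d(x,y)}{n}\in T_n:=\Big\{1-\frac{2i}{n}: i=0,1,\ldots,n\Big\}. \]
For real $-1\le\ell<s<1$, let $\mathcal A_q(n,\ell,s)$ be the largest size of a code $C\subset F_q^n$ in which distinct words have inner products in $[\ell,s]$. Equivalently, their distances lie between $d:=n(1-s)/2$ and $D:=n(1-\ell)/2$. For $0<\delta<\Delta\le1$ the corresponding rate is
\[ R_q(\delta,\Delta):=\limsup_{n\to\infty}\frac1n\log_q\mathcal A_q(n,1-2\Delta,1-2\delta). \]

\begin{definition}
The {\em $h$-energy} of $C$, for a nonnegative function $h$ on $[-1,1)$, is
\[ E_h(C):=\sum_{x,y\in C,\ x\ne y}h(\langle x,y\rangle). \]
Its minimum over the codes of size $M$ with all inner products at least $\ell$ is denoted by $\mathcal E_h(n,M,\ell)$.
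\end{definition}

The standard tool for both quantities is linear programming (Delsarte \cite{Del}, Yudin \cite{Y}). Let $Q_i$ be the Krawtchouk polynomials in the variable $t$, normalized by $Q_i(1)=1$. Let $f=\sum f_iQ_i$ and $g=\sum g_iQ_i$ have nonnegative coefficients, with $f_0>0$. Then
\begin{align}
\mathcal A_q(n,\ell,s)&\le f(1)/f_0 &&\text{if } f\le0 \text{ on } [\ell,s]\cap T_n,\label{LP1}\\
\mathcal E_h(n,M,\ell)&\ge M(Mg_0-g(1)) &&\text{if } g\le h \text{ on } [\ell,1)\cap T_n.\label{LP2}
\end{align}
For $\ell=-1$ this leads to the bounds of Levenshtein \cite{Lev} and of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}. Write $H_q$ for the $q$-ary entropy. The first binary MRRW bound and the Gilbert--Varshamov bound are
\[ \RM(\delta):=H_2\Big(\frac12-\sqrt{\delta(1-\delta)}\Big),\qquad \RG(\delta):=1-H_2(\delta). \]
The MRRW bounds were improved in 2026 by OpenAI \cite{OAI} and by Alrabiah and Guruswami \cite{AG}. Salmon \cite{Sal} then found the exact exponent $R_D(\delta)$ of \eqref{LP1} for $q=2$ and $\ell=-1$. None of these results uses the maximum distance.

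For $\ell>-1$, Helleseth, Kl\o ve and Levenshtein \cite{HKL} treated \eqref{LP1} with quadratic polynomials. Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{BDHSS} constructed polynomials of higher even degree for both \eqref{LP1} and \eqref{LP2}. Their construction needs a strengthened Krein condition. It also needs $[\ell,s]$ to contain all zeros of an adjacent Krawtchouk polynomial, so that $D$ must exceed the average distance in $F_q^n$. Outside linear programming there are Kleitman's diameter theorem \cite{Kle}, Delsarte's bound in terms of the number of distances \cite{Del4}, and Alon's rank argument \cite{Alon}. Codes with consecutive even distances are studied in \cite{even}. We know of no earlier bound of MRRW strength that takes a general $\Delta$ into account.

In this paper we prove such a bound. For every $q$ and all $0<\delta<\Delta\le1$,
\begin{equation}\label{main}
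R_q(\delta,\Delta)\le H_q(\tau),\qquad
\tau=\tau_q(\delta,\Delta):=\frac{(q-1)(\sqrt\Delta-\sqrt\delta)^2}{(q-1)(\sqrt\Delta-\sqrt\delta)^2+(\sqrt\Delta+\sqrt\delta)^2}.
\end{equation}
For $q=2$ and $\delta+\Delta\le1$, together with a simple construction, this gives
\begin{equation}\label{sandwich}
(\delta+\Delta)\,\RG\Big(\frac{\delta}{\delta+\Delta}\Big)\ \le\ R_2(\delta,\Delta)\ \le\ \RM\Big(\frac{\delta}{\delta+\Delta}\Big).
\end{equation}
The upper bound is smaller than $\RM(\delta)$ whenever $\Delta<1-\delta$, and the gain is in the leading term at low rates. Let $\delta=(1-\varepsilon)/2$ and $\Delta=(1+\kappa\varepsilon)/2$, with $-1<\kappa\le1$ fixed and $\varepsilon\to0$. Then the upper bound is asymptotic to
\[ \frac{(1+\kappa)^2}{4}\,R_D(\delta). \]
We also show that no polynomial in \eqref{LP1} gives an exponent below $(1/2-o(1))R_D(\delta)$, whatever $\kappa$ is. So for $\kappa<\sqrt2-1$ the bound \eqref{main} is out of reach of Delsarte's program. Finally, the constant $(1+\kappa)^2/4$ cannot be lowered for any $\kappa$ without lowering the leading term of the MRRW bound for $\varepsilon$-balanced codes.

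The proof does not use orthogonal polynomials or positive definiteness. We look at the dimension of the space of functions of degree at most $j$ on the code. If the distances lie in a short interval, this dimension must grow quickly with $j$ until it is comparable to the size of the code. On the other hand, it cannot grow faster than it does on $F_q^n$.

The individual ingredients are known. The trace inequality for the rank, applied to an entrywise polynomial of a matrix, is Alon's argument \cite{Alon}, which corresponds to $j=0$ below. The growth lemma is of Macaulay type, and for $q=2$ it is contained in the work of Nie and Wang \cite{NW}. The rescaling lemma is due to Barthe \cite{Bar} and Forster \cite{For}. Growth of balls in a coset graph underlies the proof of the MRRW bound for linear codes by Friedman and Tillich \cite{FT}, and Samorodnitsky \cite{Sam} derives that bound from linear independence of low-degree functions. The new step is to apply the rank argument to a rescaled projection onto the functions of degree at most $j$, with $j$ proportional to $n$.

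Sections \ref{hilbert} and \ref{balanced} contain the lemmas on Hilbert functions and projections. Section \ref{bounds} gives the bounds on cardinality and energy for finite $n$, and Section \ref{asymptotic} gives their asymptotic form. In Section \ref{optimality} we compare them with linear programming and discuss their optimality. Section \ref{matrices} treats spherical codes and real matrices, and Section \ref{examples} contains examples and open questions.

\section{Hilbert functions of codes}
\label{hilbert}

Put
\[ r_i:=(q-1)^i\binom ni,\qquad S_j:=\sum_{i=0}^jr_i. \]
For $w\in F_q^n$ let $e_w(x)$ be $1$ if $x_i=w_i$ for all $i$ with $w_i\neq0$, and $0$ otherwise. Let $V_j$ be the real span of the functions $e_w$ with $w$ of weight at most $j$. This is the space spanned by the functions that depend on at most $j$ coordinates. Hence $V_jV_m\subset V_{j+m}$. Since $x\mapsto\langle x,y\rangle$ lies in $V_1$,
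\begin{equation}\label{degree}
x\mapsto p(\langle x,y\rangle)\ \text{ lies in } V_m \quad\text{for every $y$ and every polynomial $p$ with $\deg p\le m$.}
\end{equation}

\begin{definition}
For a nonempty $B\subset F_q^n$, let $V_j(B)$ be the space of restrictions to $B$ of the functions in $V_j$. The {\em Hilbert function} of $B$ is $\nu_j(B):=\dim V_j(B)$.
\end{definition}

Clearly $1\le\nu_j(B)\le S_j$.

\begin{lemma}\label{growth}
For every nonempty $B\subset F_q^n$, the ratio $\nu_j(B)/S_j$ is nonincreasing in $j=0,1,\ldots,n$.
\end{lemma}

{\it Proof.} Order the words of $F_q^n$ by weight, and lexicographically within each weight. Call $w$ {\em standard} if $e_w$ is not, on $B$, a linear combination of the $e_v$ with $v<w$. If $a_i$ is the number of standard words of weight $i$, then $\nu_j(B)=a_0+\cdots+a_j$.

Suppose that $w$ is not standard and $w_k=0$. Let $w'$ be obtained from $w$ by putting a symbol $b\ne0$ in position $k$. Multiply a relation $e_w=\sum_{v<w}c_ve_v$ on $B$ by the indicator of $x_k=b$. The left side becomes $e_{w'}$. On the right there are three cases.
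\begin{itemize}
\item If $v_k\notin\{0,b\}$, then $e_v$ becomes $0$.
\item If $v_k=b$, then $e_v$ is unchanged, and $v<w<w'$.
\item If $v_k=0$, then $e_v$ becomes $e_{v'}$, where $v'$ is obtained from $v$ by putting $b$ in position $k$, and $v'<w'$.
\end{itemize}
Thus $w'$ is not standard.

It follows that replacing a nonzero symbol of a standard word by $0$ gives a standard word. Counting such replacements in two ways, we get
\[ (i+1)a_{i+1}\le(q-1)(n-i)a_i. \]
The numbers $r_i$ satisfy this relation with equality, so $a_i/r_i$ is nonincreasing. The ratio $\nu_j(B)/S_j$ is the average of $a_0/r_0,\ldots,a_j/r_j$ with weights $r_0,\ldots,r_j$. Hence it is nonincreasing too. \hfill$\Box$

\section{Balanced projections}
\label{balanced}

We need a projection whose diagonal is almost constant. The next lemma is a form of the theorem of Barthe \cite{Bar} and Forster \cite{For}, and we include its short proof. Orthogonality refers to the standard inner product of $\mathbb R^B$.

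\begin{lemma}\label{scaling}
Let $B$ be a set of $N$ points, and let $U\subset\mathbb R^B$ be a subspace of dimension $\nu\ge1$. Suppose that, for every $X\subset B$, the restriction of $U$ to $X$ has dimension at least $\nu|X|/N$. Then for every $\eta>0$ there is a function $\omega:B\to(0,\infty)$ such that the orthogonal projection $\Pi$ onto $\omega U=\{\omega f:f\in U\}$ satisfies
\[ \Pi(x,x)\le\frac\nu N+\eta\qquad\text{for all }x\in B. \]
\end{lemma}

{\it Proof.} Fix a basis of $U$, and let $v_x\in\mathbb R^\nu$ be the vector of its values at $x$. For $u\in\mathbb R^B$ put
\[ W(u):=\sum_{x\in B}e^{u_x}v_xv_x^T,\qquad \Phi(u):=\ln\det W(u)-\frac\nu N\sum_{x\in B}u_x. \]
We first show that $\Phi$ is bounded below. Given $u$, number the points $1,\ldots,N$ so that $u_1\ge\cdots\ge u_N$. Let $b_k$ be the dimension of the span of $v_1,\ldots,v_k$, with $b_0=0$. By assumption $b_k\ge k\nu/N$, and $b_N=\nu$. The set $I=\{k:b_k>b_{k-1}\}$ indexes a basis of $\mathbb R^\nu$, and summation by parts gives
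\[ \sum_{k\in I}u_k=\sum_{k<N}(u_k-u_{k+1})b_k+u_N\nu\ \ge\ \frac\nu N\sum_{k=1}^Nu_k. \]
By the Cauchy--Binet formula, $\det W(u)\ge c\exp(\sum_{k\in I}u_k)$. Here $c>0$ is the least squared determinant of a basis chosen among the $v_x$. Hence $\Phi\ge\ln c$.

The function $\Phi(u)+\eta\sqrt{1+\|u\|^2}$ therefore attains its minimum, and at that point $\|\nabla\Phi\|\le\eta$. For $\omega(x)=e^{u_x/2}$ we have
\[ \frac{\partial\Phi}{\partial u_x}=e^{u_x}v_x^TW(u)^{-1}v_x-\frac\nu N=\Pi(x,x)-\frac\nu N, \]
which proves the lemma. \hfill$\Box$ \smallskip

From now on $j,m\ge0$ are integers with $j+m\le n$, and $p$ is a real polynomial of degree at most $m$. With $a_+=\max\{a,0\}$, we put
\[ \Gamma:=\frac{p(1)^2}{S_{j+m}}-\frac1{S_j},\qquad
F_p(B):=\sum_{x,y\in B}\big(p(\langle x,y\rangle)^2-1\big)_+ . \]
The sum includes the terms with $x=y$. Note that $\Gamma>0$ implies $p(1)^2>1$.

\begin{lemma}\label{key}
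If $\Gamma>0$, then every nonempty code $C\subset F_q^n$ has a nonempty subset $B$ with
\[ F_p(B)\ge|B|\,|C|\,\Gamma. \]
\end{lemma}

{\it Proof.} Choose a nonempty $B\subset C$ that maximizes $|B|/\nu_j(B)$. Write $N=|B|$, $\nu=\nu_j(B)$ and $\nu'=\nu_{j+m}(B)$. Comparing $B$ with $C$, we get
\begin{equation}\label{dense}
\frac N\nu\ge\frac{|C|}{\nu_j(C)}\ge\frac{|C|}{S_j}.
\end{equation}
Comparing $B$ with its own subsets shows that $U=V_j(B)$ satisfies the hypothesis of Lemma \ref{scaling}. Fix $\eta>0$ and take $\omega$ and $\Pi$ from that lemma. Since $\Pi$ is an orthogonal projection of rank $\nu$,
\[ \sum_x\Pi(x,x)=\sum_{x,y}\Pi(x,y)^2=\nu,\qquad
\Pi(x,y)^2\le\Pi(x,x)\Pi(y,y)\le\Big(\frac\nu N+\eta\Big)^2. \]

Consider the matrix
\[ A(x,y):=p(\langle x,y\rangle)\,\Pi(x,y),\qquad x,y\in B. \]
Its trace is $p(1)\nu$. Using $p^2\le1+(p^2-1)_+$, we bound its Frobenius norm by
\[ \|A\|^2\le\nu+\Big(\frac\nu N+\eta\Big)^2F_p(B). \]
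The columns of $\Pi$ lie in $\omega V_j(B)$. By \eqref{degree}, the columns of $A$ lie in $\omega V_{j+m}(B)$, a space of dimension $\nu'$. Let $\Pi'$ be the orthogonal projection onto this space. Then $\operatorname{tr}A=\operatorname{tr}(\Pi'A)$, and the Cauchy--Schwarz inequality gives $(\operatorname{tr}A)^2\le\nu'\|A\|^2$. Letting $\eta\to0$, we obtain
\[ p(1)^2\nu^2\le\nu'\Big(\nu+\frac{\nu^2}{N^2}F_p(B)\Big),
\qquad\text{that is,}\qquad
F_p(B)\ge N^2\Big(\frac{p(1)^2}{\nu'}-\frac1\nu\Big). \]
By Lemma \ref{growth}, $\nu'\le\nu S_{j+m}/S_j$. Together with \eqref{dense}, this gives
\[ F_p(B)\ge\frac{N^2S_j}{\nu}\,\Gamma\ge N\,|C|\,\Gamma, \]
as required. \hfill$\Box$

\section{Bounding cardinalities and energies}
\label{bounds}

The following theorem is our main result for finite $n$. Its first part is a family of linear inequalities satisfied by the distance distribution of every code.

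\begin{theorem}\label{finite}
Let $j,m\ge0$ with $j+m\le n$, and let $p$ be a real polynomial of degree at most $m$ such that
\[ \Gamma=\frac{p(1)^2}{S_{j+m}}-\frac1{S_j}>0. \]

{\rm (a)} Every code $C\subset F_q^n$ satisfies
\[ \sum_{x,y\in C}\big(p(\langle x,y\rangle)^2-1\big)_+\ \ge\ \frac{\Gamma}{2}\,|C|^2. \]

{\rm (b)} If $|p|\le1$ on $[\ell,s]\cap T_n$, then
\begin{equation}\label{size}
\mathcal A_q(n,\ell,s)\le\frac{p(1)^2-1}{\Gamma}.
\end{equation}

{\rm (c)} If $c\ge0$, $h\ge0$, and $c(p^2-1)\le h$ on $[\ell,1)\cap T_n$, then
\begin{equation}\label{energy}
\mathcal E_h(n,M,\ell)\ge cM\Big(\frac{\Gamma M}{2}-p(1)^2+1\Big).
\end{equation}
\end{theorem}

{\it Proof.} (a) Put $C_1=C$. As long as $C_i$ is nonempty, take $B_i\subset C_i$ from Lemma \ref{key} and put $C_{i+1}=C_i\setminus B_i$. The sets $B_i$ partition $C$, and all terms of $F_p$ are nonnegative. Therefore
\[ F_p(C)\ge\sum_iF_p(B_i)\ge\Gamma\sum_i|B_i||C_i|=\Gamma\sum_{i\le k}|B_i||B_k|\ge\frac\Gamma2|C|^2. \]

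(b) Let the inner products of distinct words of $C$ lie in $[\ell,s]$, and take $B$ from Lemma \ref{key}. Only the diagonal terms contribute to $F_p(B)$. Hence $|B|(p(1)^2-1)\ge|B||C|\Gamma$.

(c) For a code $C$ of size $M$ with inner products at least $\ell$, we have
\[ E_h(C)\ge c\big(F_p(C)-M(p(1)^2-1)\big). \]
Now apply (a). \hfill$\Box$ \smallskip

No sign condition is imposed on the Krawtchouk coefficients of $p$, so we may simply take a Chebyshev polynomial. Let $P_m$ be defined by $P_m(\cos\theta)=\cos m\theta$, and put
\begin{equation}\label{cheb}
p(t)=P_m\Big(\frac{2t-\ell-s}{s-\ell}\Big).
\end{equation}
Then $|p|\le1$ on $[\ell,s]$, $p$ is nondecreasing on $[s,1]$, and
\begin{equation}\label{rho}
p(1)=P_m\Big(\frac{D+d}{D-d}\Big)=\frac{\rho^m+\rho^{-m}}2,\qquad
\rho:=\frac{\sqrt D+\sqrt d}{\sqrt D-\sqrt d}.
\end{equation}
Substituting in \eqref{size}, we obtain a bound that depends on the distances only through $D/d$.

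\begin{corollary}\label{explicit}
Let $P=P_m\big((D+d)/(D-d)\big)$. For every $j\ge0$ with $j+m\le n$ and $P^2S_j>S_{j+m}$,
\[ \mathcal A_q(n,\ell,s)\le\frac{S_jS_{j+m}(P^2-1)}{P^2S_j-S_{j+m}}. \]
\end{corollary}

\section{Asymptotic form of the bounds}
\label{asymptotic}

\begin{theorem}\label{rate}
Let $q\ge2$ and $0<\delta<\Delta\le1$, and let $\tau=\tau_q(\delta,\Delta)$ be as in \eqref{main}.

{\rm (a)} We have $R_q(\delta,\Delta)\le H_q(\tau)$. In particular,
\[ R_2(\delta,\Delta)\le H_2\Big(\frac12-\frac{\sqrt{\delta\Delta}}{\delta+\Delta}\Big)=\RM\Big(\frac\delta{\delta+\Delta}\Big). \]

{\rm (b)} Fix $R>H_q(\tau)$. Every code $C\subset F_q^n$ with maximum distance at most $\Delta n$ and size $M\ge q^{Rn}$ has at least
\[ M^2q^{-n(H_q(\tau)+o(1))} \]
ordered pairs of distinct words at distance less than $\delta n$. Consequently, for every nondecreasing $h\ge0$,
\[ \mathcal E_h(n,M,1-2\Delta)\ge M^2q^{-n(H_q(\tau)+o(1))}\,h(1-2\delta). \]
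\end{theorem}

{\it Proof.} Put $\ell=1-2\Delta$ and $s=1-2\delta$. The number $\rho>1$ in \eqref{rho} does not depend on $n$, and the definition of $\tau$ says that
\[ \frac{(q-1)(1-\tau)}{\tau}=\rho^2. \]
Thus $0<\tau<1-1/q$ and $H_q'(\tau)=\log_q\rho^2$. Fix $\mu$ with $0<\mu<1-1/q-\tau$. Take $j=\lfloor\tau n\rfloor$, $m=\lfloor\mu n\rfloor$, and $p$ as in \eqref{cheb}. The standard estimate for the volume of a ball gives
\[ S_j=q^{nH_q(\tau)+o(n)},\qquad S_{j+m}=q^{nH_q(\tau+\mu)+o(n)}. \]
Since $H_q$ is strictly concave, $H_q(\tau+\mu)-H_q(\tau)<\mu\log_q\rho^2$. Also $p(1)^2\ge\rho^{2m}/4$. Hence $S_{j+m}/S_j=o(p(1)^2)$, and for large $n$
\begin{equation}\label{Gamma}
\Gamma\ge\frac{p(1)^2}{2S_{j+m}}.
\end{equation}

(a) By \eqref{size} and \eqref{Gamma}, $\mathcal A_q(n,\ell,s)\le2S_{j+m}$. So $R_q(\delta,\Delta)\le H_q(\tau+\mu)$, and we let $\mu\to0$.

(b) Let $K$ be the number of pairs in question. Pairs with inner product in $[\ell,s]$ contribute nothing to $F_p(C)$, and every other pair contributes at most $p(1)^2$. Thus $F_p(C)\le(M+K)p(1)^2$. By Theorem \ref{finite}(a) and \eqref{Gamma},
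\[ M+K\ge\frac{M^2}{4S_{j+m}}. \]
If $\mu$ is so small that $H_q(\tau+\mu)<R$, then $M\ge8S_{j+m}$ for large $n$, and so $K\ge M^2/(8S_{j+m})$. Let $\mu\to0$. Each of the $K$ pairs contributes at least $h(s)$ to the energy. \hfill$\Box$

\begin{remark}\label{jzero}
{\rm With $j=0$ and the same polynomial, the condition $\Gamma>0$ reads $p(1)^2>S_m$. This is Alon's argument \cite{Alon} with a Chebyshev polynomial in place of a power. For $q=2$ and $\rho>2$ it gives the exponent $H_2(\sigma)$, where $\sigma>0$ solves $H_2(\sigma)=\sigma\log_2\rho^2$. As $\rho\to\infty$ we have $\sigma\sim e\tau$, so this exponent is asymptotically $e$ times larger than \eqref{main}. For $\rho\le2$ it gives no bound below $1$, whereas \eqref{main} is nontrivial for all $\rho>1$.}
\end{remark}

\begin{remark}
{\rm The allowed inner products need not form an interval. For a nonempty compact set $E\subset[-1,1)$, let $\gamma$ be the supremum of $(\ln|p_0(1)|)/\deg p_0$ over the nonconstant polynomials with $|p_0|\le1$ on $E$. For a finite union of intervals this is the value at $1$ of the Green function of $\mathbb C\setminus E$ with pole at infinity. Repeat the proof of (a) with $p=p_0^{\lfloor\mu n/\deg p_0\rfloor}$. It shows that codes with inner products in $E$ have rate at most
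\[ H_q\Big(\frac{q-1}{q-1+e^{2\gamma}}\Big)+o(1). \]}
\end{remark}

\section{On the optimality of the bounds}
\label{optimality}

In this section $q=2$.

\subsection{Comparison with linear programming}

We show that the programs \eqref{LP1} and \eqref{LP2} cannot rule out an exponentially large equidistant code. This limits what any choice of polynomials can achieve.

\begin{theorem}\label{barrier}
Let $d_0$ be a positive even integer and $t_*=1-2d_0/n$. Let $J$ be an integer with $1\le J\le n/2$ and $2\sqrt{J(n-J)}\le nt_*$. Put
\[ Z:=\left(2^{-n}\binom n{d_0}\binom nJ\right)^{1/2}. \]
If $t_*\in[\ell,s]$, then every bound \eqref{LP1} is at least $1+Z$. If $t_*\ge\ell$ and $1\le M\le1+Z$, then every bound \eqref{LP2} is at most $M(M-1)h(t_*)$.
\end{theorem}

{\it Proof.} Write $Q_i=Q_i(t_*)$ and $\lambda=\sqrt{J/(n-J)}\le1$. For $0\le i\le J$ we have
\[ \lambda(n-i)+\frac i\lambda\le\lambda(n-J)+\frac J\lambda=2\sqrt{J(n-J)}\le nt_*. \]
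In particular $Q_1=t_*\ge\lambda Q_0>0$. If $Q_i\ge\lambda Q_{i-1}>0$ and $i\le J$, then the three-term recurrence gives
\[ (n-i)Q_{i+1}=nt_*Q_i-iQ_{i-1}\ge\Big(nt_*-\frac i\lambda\Big)Q_i\ge\lambda(n-i)Q_i. \]
Hence $Q_i>0$ for $i\le J$. Since $Q_{n-i}=(-1)^{d_0}Q_i=Q_i$, the same holds for $i\ge n-J$.

For $J<i<n-J$ we use the norm relation
\[ 2^{-n}\sum_{k=0}^n\binom nkQ_i\Big(1-\frac{2k}n\Big)^2=\binom ni^{-1}. \]
Keeping only the term $k=d_0$ gives $|Q_i|\le1/Z$.

Thus $1+(M-1)Q_i\ge0$ for all $i$ and all real $M\in[1,1+Z]$. For every $\varphi=\sum\varphi_iQ_i$ with nonnegative coefficients it follows that
\[ \varphi(1)+(M-1)\varphi(t_*)\ge M\varphi_0. \]
Taking $\varphi=f$ and $M=1+Z$ proves the first claim, because $f(t_*)\le0$. Taking $\varphi=g$ proves the second, because $g(t_*)\le h(t_*)$. \hfill$\Box$ \smallskip

For $0<\delta<1/2$ put
\[ \Lambda(\delta):=\frac{\RM(\delta)-\RG(\delta)}2. \]
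This number is positive. Indeed, $H_2(x)>4x(1-x)$ on $(0,1/2)$, and the values of $4x(1-x)$ at $x=\delta$ and at $x=1/2-\sqrt{\delta(1-\delta)}$ add up to $1$.

\begin{corollary}\label{separation}
{\rm (a)} Let $0<\delta<1/2$ and $\delta<\Delta\le1$. Every bound \eqref{LP1} for $\mathcal A_2(n,1-2\Delta,1-2\delta)$ is at least $2^{n(\Lambda(\delta)-o(1))}$. Hence Theorem \ref{rate}{\rm(a)} is exponentially stronger than all of them whenever
\[ \RM\Big(\frac\delta{\delta+\Delta}\Big)<\Lambda(\delta). \]

{\rm (b)} Let $0<\Delta<1/2$, $0<R<\Lambda(\Delta)$ and $\alpha>0$. Take $M=\lceil2^{Rn}\rceil$ and the absolutely monotone potential $h(t)=e^{\alpha nt}$. There is $c>0$ such that, for large $n$, the energy $\mathcal E_h(n,M,1-2\Delta)$ is at least $e^{cn}$ times every bound \eqref{LP2}.
\end{corollary}

{\it Proof.} In Theorem \ref{barrier} we may take $J=\lfloor n/2-\sqrt{d_0(n-d_0)}\rfloor$. If $d_0/n\to x\in(0,1/2)$, this gives $Z=2^{n\Lambda(x)+o(n)}$. For (a), take $d_0$ even in $[\delta n,\delta n+2)$.

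In (b), codes of size $M$ exist inside a ball of radius $\Delta n/2$, because $\Lambda(\Delta)<H_2(\Delta)/2\le H_2(\Delta/2)$. Take $d_0$ even in $(\Delta n-2,\Delta n]$. Then every bound \eqref{LP2} is at most $M^2e^{\alpha n(1-2\Delta)+O(1)}$.

As $\delta\uparrow\Delta$ we have $\tau_2(\delta,\Delta)=O((\Delta-\delta)^2)$, and hence $H_2(\tau_2(\delta,\Delta))=o(\Delta-\delta)$. Choose $\delta<\Delta$ with $H_2(\tau_2(\delta,\Delta))<\min\{R,\alpha(\Delta-\delta)\}$. By Theorem \ref{rate}(b), the energy is at least
\[ M^2e^{\alpha n(1-2\delta)-\alpha n(\Delta-\delta)-o(n)}=M^2e^{\alpha n(1-2\Delta)+\alpha n(\Delta-\delta)-o(n)}. \]
Any $c<\alpha(\Delta-\delta)$ will do. \hfill$\Box$

\subsection{Low rates}

Suppose that $\delta+\Delta\le1$, and let $\delta/(\delta+\Delta)<\beta<1/2$. Take a code of large length $n'$ with relative distances in $[\beta,1-\beta]$, and append zeros to reach the length $\lceil n'/(\delta+\Delta)\rceil$. The new code has relative distances in $[\delta,\Delta]$. Therefore
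\begin{equation}\label{padding}
R_2(\delta,\Delta)\ge(\delta+\Delta)\,R_2(\beta,1-\beta).
\end{equation}
Random linear codes give $R_2(\beta,1-\beta)\ge\RG(\beta)$, and the left inequality in \eqref{sandwich} follows.

Now let $\delta=(1-\varepsilon)/2$ and $\Delta=(1+\kappa\varepsilon)/2$, with $-1<\kappa\le1$ fixed and $\varepsilon\to0$. Put $L=(\varepsilon^2/2)\log_2(1/\varepsilon)$. Then $\RM(\delta)\sim L$ and $\Lambda(\delta)\sim L/2$. Navon and Samorodnitsky \cite{NS} proved that $R_D(\delta)\ge\frac12H_2(1-2\sqrt{\delta(1-\delta)})$, so $R_D(\delta)\sim L$ as well. Since $(\Delta-\delta)/(\Delta+\delta)\sim(1+\kappa)\varepsilon/2$, Theorem \ref{rate} gives
\begin{equation}\label{lowrate}
R_2(\delta,\Delta)\le\Big(\frac{(1+\kappa)^2}4+o(1)\Big)L.
\end{equation}
This improves the leading term of $R_D(\delta)$ for every $\kappa<1$. By Corollary \ref{separation}, it improves the leading term of every bound \eqref{LP1} for $\kappa<\sqrt2-1$.

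Conversely, suppose that \eqref{lowrate} held with a smaller constant for some $\kappa$. Then \eqref{padding} would give a constant $c>0$ with $R_2(\beta,1-\beta)\le(1-c)\RM(\beta)$ for all $\beta$ close to $1/2$. Whether such an inequality holds is a long-standing open problem (see \cite{Alon}).

\section{Spherical codes and real matrices}
\label{matrices}

The proof of Lemma \ref{key} used neither the symmetry nor the positive definiteness of the matrix $(\langle x,y\rangle)$. This leads to the following statement.

\begin{theorem}\label{matrix}
Fix real numbers $\ell<s<1$ and put
\[ \rho=\frac{\sqrt{1-\ell}+\sqrt{1-s}}{\sqrt{1-\ell}-\sqrt{1-s}},\qquad \sigma=\frac1{\rho^2-1}. \]
Let $G$ be a real $M\times M$ matrix of rank at most $n$, with diagonal entries $1$ and all other entries in $[\ell,s]$. Then
\[ \frac{\ln M}n\le(1+\sigma)\ln(1+\sigma)-\sigma\ln\sigma+o(1), \]
where the error term depends only on $n$, $\ell$ and $s$.
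\end{theorem}

{\it Proof.} Choose $n$ functions on $\{1,\ldots,M\}$ that span the column space of $G$. Let $V_j$ be the space of polynomials of degree at most $j$ in these functions. Then \eqref{degree} holds with $G(x,y)$ in place of $\langle x,y\rangle$. Redefine $r_i=\binom{n+i-1}i$ and $S_j=\binom{n+j}j$.

We check Lemma \ref{growth} in this setting, for all $j\ge0$. Order the monomials $z^w$ in $n$ variables by degree and then lexicographically. Define the standard monomials of a subset $B$ as before. Multiplying a relation by a variable shows that every divisor of a standard monomial is standard. Let each standard monomial $z^w$ of degree $i+1$ send the weight $w_k$ to $z^w/z_k$, for each $k$ with $w_k>0$. It sends $i+1$ in total. A monomial $z^v$ of degree $i$ receives at most $\sum_k(v_k+1)=n+i$. Hence $(i+1)a_{i+1}\le(n+i)a_i$. The $r_i$ satisfy this with equality, and the lemma follows as before.

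Lemma \ref{key} and Theorem \ref{finite}(b) now hold with the same proofs, for all $j,m\ge0$. We have $\ln S_{\lfloor xn\rfloor}=n\Psi(x)+o(n)$, where $\Psi(x)=(1+x)\ln(1+x)-x\ln x$. The function $\Psi$ is strictly concave and $\Psi'(\sigma)=\ln\rho^2$. So the proof of Theorem \ref{rate}(a) applies with $j=\lfloor\sigma n\rfloor$ and $m=\lfloor\mu n\rfloor$. \hfill$\Box$ \smallskip

For $s=-\ell=\cos\theta$ we get $\sigma=(1-\sin\theta)/(2\sin\theta)$. This is exactly the exponent of Kabatiansky and Levenshtein \cite{KL}, now for matrices that need not be Gram matrices. For Gram matrices, Theorem \ref{matrix} bounds spherical codes with inner products in an arbitrary interval $[\ell,s]$.

The theorem also applies to a set in $\mathbb R^n$ whose nonzero distances lie in $[1,a]$, because the matrix $(1-\|x-y\|^2)$ has rank at most $n+2$. In that case $\sigma=(a-1)^2/(4a)$.

\section{Examples}
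\label{examples}

\subsection{Small degrees}

Suppose that a code has $m$ nonzero distances. Take $j=0$, and let $p$ be a large multiple of the polynomial of degree $m$ that vanishes at the corresponding inner products. In the limit \eqref{size} becomes Delsarte's bound $|C|\le S_m$ \cite{Del4}. It is attained, for instance, by the dual of the binary Golay code of length $23$.

For $q=2$, $n=5$, $d=2$ and $D=4$, Corollary \ref{explicit} with $j=0$ and $m=1$ gives $16$. The even weight code attains this value.

Now let $q=2$ and $(D-d)/(D+d)=c/\sqrt n$, with $c^4<24$ fixed. With $j=1$ and $m=2$ we obtain
\[ \mathcal A_2(n,\ell,s)\le\frac{4+o(1)}{24-c^4}\,n^3, \]
wherever the interval $[d,D]$ lies. For $c=2$ this is $(1/2+o(1))n^3$. For comparison, let $n$ be a large power of $4$, and keep one word from each complementary pair in the Delsarte--Goethals code of distance $n/2-\sqrt n$ \cite{DG}. This gives $n^3/4$ words with $c=2$.

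\subsection{Rates for $q=2$ and $\delta=0.35$}

The following table gives values rounded to three decimals. The first row is taken from \cite{Sal}.

\begin{center}
\begin{tabular}{l|ccccc}
$\Delta$ & 0.40 & 0.45 & 0.50 & 0.55 & 0.60\\ \hline
$R_D(0.35)$ & 0.157 & 0.157 & 0.157 & 0.157 & 0.157\\
$j=0$ (Remark \ref{jzero}) & 0.030 & 0.085 & 0.149 & 0.213 & 0.276\\
Theorem \ref{rate} & \textbf{0.013} & \textbf{0.037} & \textbf{0.066} & \textbf{0.097} & \textbf{0.128}\\
Lower bound \eqref{sandwich} & 0.002 & 0.009 & 0.019 & 0.032 & 0.048
\end{tabular}
\end{center}

Here $\Lambda(0.35)\approx0.046$. So in the first two columns Theorem \ref{rate} is provably stronger than every bound \eqref{LP1}.

Several questions remain open. For $\Delta\ge1-\delta$, and in a strip just below this line, Theorem \ref{rate} does not improve on $R_D(\delta)$. It would do so for all $\Delta<1-\delta$ if $\RM$ could be replaced by $R_D$ in \eqref{sandwich}. When $\Delta$ or $\delta/\Delta$ is small, Kleitman's theorem or Delsarte's bound $S_m$ can be stronger than \eqref{main}, since they use the integrality of the distances. Finally, at low rates the two sides of \eqref{sandwich} differ by the same logarithmic factor as in the classical problem.

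\begin{thebibliography}{99}
\small
\bibitem{Alon} N. Alon, Perturbed identity matrices have high rank: proof and applications, {\it Combin. Probab. Comput.} 18 (2009), 3--15.
\bibitem{AG} O. Alrabiah, V. Guruswami, Binary code rate bounds via classical--quantum channels, arXiv:2608.09347.
\bibitem{Bar} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, {\it Invent. Math.} 134 (1998), 335--361.
\bibitem{even} Bounds and extremal structure of codes with consecutive even distances in Hamming spaces, arXiv:2612.10234.
\bibitem{BDHSS} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Universal bounds for size and energy of codes of given minimum and maximum distances, arXiv preprint, 2019; {\it IEEE Trans. Inform. Theory} 67 (2021).
\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, {\it Philips Res. Rep. Suppl.} 10 (1973).
\bibitem{Del4} P. Delsarte, Four fundamental parameters of a code and their combinatorial significance, {\it Inform. Control} 23 (1973), 407--438.
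\bibitem{DG} P. Delsarte, J.-M. Goethals, Alternating bilinear forms over $GF(q)$, {\it J. Combin. Theory Ser. A} 19 (1975), 26--50.
\bibitem{For} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, {\it J. Comput. System Sci.} 65 (2002), 612--625.
\bibitem{FT} J. Friedman, J.-P. Tillich, Generalized Alon--Boppana theorems and error-correcting codes, {\it SIAM J. Discrete Math.} 19 (2005), 700--718.
\bibitem{HKL} T. Helleseth, T. Kl\o ve, V. I. Levenshtein, A bound for codes with given minimum and maximum distances, {\it Proc. IEEE ISIT}, 2006.
\bibitem{KL} G. A. Kabatiansky, V. I. Levenshtein, Bounds for packings on a sphere and in space, {\it Probl. Inform. Transm.} 14 (1978), 1--17.
\bibitem{Kle} D. J. Kleitman, On a combinatorial conjecture of Erd\H os, {\it J. Combin. Theory} 1 (1966), 209--214.
\bibitem{Lev} V. I. Levenshtein, Krawtchouk polynomials and universal bounds for codes and designs in Hamming spaces, {\it IEEE Trans. Inform. Theory} 41 (1995), 1303--1321.
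\bibitem{MRRW} R. J. McEliece, E. R. Rodemich, H. Rumsey, L. R. Welch, New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities, {\it IEEE Trans. Inform. Theory} 23 (1977), 157--166.
\bibitem{NS} M. Navon, A. Samorodnitsky, On Delsarte's linear programming bounds for binary codes, {\it Proc. IEEE FOCS}, 2005.
\bibitem{NW} Z. Nie, A. Y. Wang, Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry, {\it J. Combin. Theory Ser. A} 134 (2015), 196--220.
\bibitem{OAI} OpenAI, {\it Ten Advances in Mathematics and Theoretical Computer Science}, Chapter 2, 2026.
\bibitem{Sal} A. Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.
\bibitem{Sam} A. Samorodnitsky, One more proof of the first linear programming bound for binary codes and two conjectures, {\it Israel J. Math.} 256 (2023).
\bibitem{Y} V. A. Yudin, The minimum of potential energy of a system of point charges, {\it Discrete Math. Appl.} 3 (1993), 75--81.
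\end{thebibliography}

\end{document}
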